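\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A greedy proof of Erd\H os--S\'os for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of the theorem, found by GPT-6 Astra and presented
by Mubayi and Verstra\"ete, that an $n$-vertex Eulerian digraph missing
some oriented tree with $t$ edges has at most $(t-1)n$ arcs. The earlier
proofs count orderings of the vertices. This one uses no orderings,
bijections or probability. The tree is embedded greedily so as to keep an
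explicit cost below one, and the argument consists of one elementary
inequality for this cost, applied twice.
\end{abstract}
\maketitle

\section{AI Declaration Statement}

The proof and the text of this paper were produced by Claude, an AI system.
They have not been checked by a human or by a proof assistant. The theorem
itself is known, and the contribution here is its proof.

\section{Introduction}

A graph of minimum degree greater than $t-1$ contains every tree with $t$
edges, because the tree can be embedded greedily, one vertex at a time.
Erd\H{o}s and S\'os~\cite{Erdos} conjectured that average degree greater
than $t-1$ is enough. GPT-6 Astra proved this in 2026 by counting
permutations of the vertex set; see Adamczewski and
Bloom~\cite[Appendix~B.4]{AB}. In this paper we show that a greedy
embedding, guided by a suitable cost, succeeds under the average degree
hypothesis as well, and that it does so in the more general setting of
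Eulerian digraphs.

\bigskip

Our \emph{digraphs} are finite and have neither loops nor repeated arcs,
although two vertices may be joined in both directions. We write $N^+(v)$
and $N^-(v)$ for the out- and in-neighbourhoods of $v$. A digraph, connected
or not, is \emph{Eulerian} if $|N^+(v)|=|N^-(v)|$ for all $v$, and then
$d(v)$ denotes this common value. An \emph{oriented tree} is a tree with a
direction on each edge. A digraph \emph{contains} such a tree if there is an
\emph{embedding} of it, that is, an injective map of vertices which sends
arcs to arcs. The following theorem appears in the paper of Mubayi and
Verstra\"ete~\cite{MV}, who credit its proof to GPT-6 Astra.

\begin{theorem}\label{thm:main}
Let $T$ be an oriented tree with $t\ge1$ edges. Every Eulerian digraph $G$
with $n\ge1$ vertices and $m>(t-1)n$ arcs contains $T$.
\end{theorem}

Disjoint copies of the complete digraph on $t$ vertices show that the bound
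is sharp for every $T$. Before~\cite{MV}, a linear bound was open even for
directed paths. Bollob\'as and Scott~\cite{BS} had conjectured that average
outdegree $a$ forces a directed path of length $\Omega(a)$ in an Eulerian
digraph. After work of Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY}
and of Janzer, Sudakov and Tomon~\cite{JST}, the record was
$\Omega(a/\log a)$, due to Knierim, Larcher and Martinsson~\cite{KLM}.

\bigskip

The simplest earlier proof of Theorem~\ref{thm:main} that we know is that of
Riordan and Scott~\cite{RS}. They count the in-arcs and the out-arcs that
jump over a rooted copy of a tree in a random ordering. Their induction has
two cases, one handled by exchanging two vertices of the ordering and the
other by a bijection that reverses and moves a block. To pass between
in-arcs and out-arcs they also need the balanced prefix lemma of~\cite{MV}
on increasing set families, which they reprove by a pairing and a further
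exchange. Other versions of the permutation method are due to
Frederickson~\cite{Frederickson}, for antidirected trees and for
hypergraphs, and to Kuang, Mubayi and Wang~\cite{KMW}, for graphs and
hypergraphs. The latter embed the tree greedily along a permutation and
bound the number of failures by an injection.

The proof below needs no gluing of embeddings, no distinction according to
the degree of the root, and no lemma comparing in-neighbours with
out-neighbours. Its only tool is Lemma~\ref{lem:forbid}. The Eulerian
hypothesis enters in a single double count, so the directed theorem takes
no more work than the undirected one.

\section{The proof framework}

We assign a cost to each branch of $T$ that remains to be embedded. The cost
depends on where the branch is attached and on which host vertices are
forbidden. Forbidding one more vertex may raise it, but
\begin{quote}
\emph{the increases, summed over all host vertices, are at most the cost
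itself.}
\end{quote}
This is proved in Section~\ref{sec:cost}. Applied to the possible images of
the next vertex of $T$, it shows that a partial embedding of cost less than
one can be extended at cost less than one (Section~\ref{sec:greedy}).
Applied to the possible images of a parent, it shows that some image of the
root has cost at most $tn/(m+n)$, which is less than one
(Section~\ref{sec:average}).

Several ideas are borrowed. The inequality above and the double count in
Section~\ref{sec:average} are modelled on the permutation identity and the
charging of arcs in the proof for paths in~\cite[Section~3]{MV}. Keeping a
potential below one by greedy choices is the method of Erd\H{o}s and
Selfridge~\cite{ES}. Our recursion runs over self-avoiding walks, as
Godsil's path tree does~\cite{Godsil}, and for a single edge it gives the
weight $1/(d(v)+1)$ of Caro~\cite{Caro} and Wei~\cite{Wei}. No result from
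these papers is assumed.

\section{An inequality for forbidden vertices}\label{sec:cost}

In this section and the next, $G$ is any digraph, with vertex set $V$. We
abbreviate $S\cup\{z\}$ to $S+z$. Root $T$ at any vertex $r$, and let $p(y)$
be the parent of a vertex $y\ne r$. If $p(y)$ is placed at $v$, then $y$
must be placed in
\[
 N_y(v)=\begin{cases}
 N^+(v),&p(y)\to y,\\
 N^-(v),&y\to p(y).
 \end{cases}
\]

\begin{definition}\label{def:cost}
For $v\in V$, $S\subseteq V$ and vertices $x$ and $y\ne r$ of $T$, define
the \emph{costs}
\begin{align}
 F_x(v,S)&=\sum_{y:\,p(y)=x}f_y(v,S),\label{eq:F}\\
 f_y(v,S)&=\min_{A\subseteq N_y(v)\setminus S}\
 \frac{1+\sum_{w\in A}F_y(w,S+w)}{1+|A|}\label{eq:f}
\end{align}
recursively towards the root. The recursion starts with $F_x=0$ when $x$ has
no children.
\end{definition}

Informally, $F_x(v,S)$ is the cost of everything below $x$ when $x$ is at
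$v$ and $S$ is forbidden, and $f_y(v,S)$ is the share of the branch through
the child $y$. To price that branch, we choose a list $A$ of images for $y$,
add the option of giving up at cost $1$, and average over these $1+|A|$
options.

Costs are nonnegative, and the choice $A=\varnothing$ shows that $f_y\le1$.
By induction, costs are nondecreasing in $S$: enlarging $S$ can only remove
choices of $A$ in~\eqref{eq:f}, and it lowers none of the numerators.

\begin{lemma}[Forbidding a vertex]\label{lem:forbid}
Let $h$ be any of the functions $f_y(v,\cdot)$, or a sum of such functions.
Then, for all $S\subseteq V$,
\begin{equation}\label{eq:increments}
 \sum_{z\in V}\bigl(h(S+z)-h(S)\bigr)\le h(S).
\end{equation}
Consequently, for all $S,Z\subseteq V$,
\begin{equation}\label{eq:forbid}
 \sum_{z\in Z}h(S+z)\le(|Z|+1)\,h(S).
\end{equation}
\end{lemma}

\begin{proof}
The terms in~\eqref{eq:increments} are nonnegative, so discarding those with
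$z\notin Z$ gives~\eqref{eq:forbid}. Since~\eqref{eq:increments} is
preserved by sums, it suffices to prove it for $h=f_y(v,\cdot)$, and by
induction towards the root we may assume it for every $F_y(w,\cdot)$.

Put $c=h(S)$ and $\delta_z=h(S+z)-c\ge0$. Let $A$ attain the minimum
in~\eqref{eq:f}, and let $k=|A|$. If $k=0$, then $c=1$ and every $\delta_z$
is zero. Suppose that $k\ge1$, and set
\[
 g_w=F_y(w,S+w),\qquad
 \varepsilon_z=\sum_{w\in A}\bigl(F_y(w,S+w+z)-g_w\bigr).
\]
Thus $(k+1)c=1+\sum_{w\in A}g_w$, and the induction hypothesis gives
$\sum_{z\in V}\varepsilon_z\le\sum_{w\in A}g_w$. Using the list
$A\setminus\{z\}$ to bound $h(S+z)$, we obtain
\begin{alignat*}{3}
 (k+1)(c+\delta_z)&\le(k+1)c+\varepsilon_z,
 &\quad\text{so}\quad k\delta_z&\le\varepsilon_z,
 &\qquad&\text{if }z\notin A,\\
 k(c+\delta_z)&\le(k+1)c+\varepsilon_z-g_z,
 &\quad\text{so}\quad k\delta_z&\le\varepsilon_z+c-g_z,
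 &\qquad&\text{if }z\in A.
\end{alignat*}
Summing over $z$ gives
\[
 k\sum_{z\in V}\delta_z
 \le\sum_{z\in V}\varepsilon_z+kc-\sum_{z\in A}g_z\le kc.\qedhere
\]
\end{proof}

\section{Partial embeddings and greedy extensions}\label{sec:greedy}

\begin{lemma}[Greedy extension]\label{lem:greedy}
If $F_r(v,\{v\})<1$, then some embedding of $T$ in $G$ sends $r$ to $v$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an embedding of a subtree of $T$ containing $r$, and let
$S$ be its image. Call $y$ \emph{pending} if $p(y)$ is embedded but $y$ is
not, and put
\[
 \Phi(\varphi)=\sum_{y\text{ pending}}f_y\bigl(\varphi(p(y)),S\bigr).
\]
The one-vertex embedding $r\mapsto v$ has $\Phi=F_r(v,\{v\})<1$. It
therefore suffices to show that if $\Phi(\varphi)<1$ and $y$ is pending,
then $\varphi$ can be extended to $y$ with $\Phi$ still less than one.

Let $u=\varphi(p(y))$, and write $\Phi(\varphi)=f_y(u,S)+h(S)$, where $h$ is
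the sum of the cost functions of the other pending vertices. Let $A$ attain
the minimum defining $f_y(u,S)$. Since $A\subseteq N_y(u)\setminus S$,
sending $y$ to any $w\in A$ gives an embedding $\varphi_w$. The children of
$y$ become pending, so
\[
 \Phi(\varphi_w)=F_y(w,S+w)+h(S+w).
\]
By the choice of $A$ and by~\eqref{eq:forbid} with $Z=A$,
\[
 1+\sum_{w\in A}\Phi(\varphi_w)
 \le(|A|+1)\bigl(f_y(u,S)+h(S)\bigr)<|A|+1.
\]
Hence $A$ is nonempty and $\Phi(\varphi_w)<1$ for some $w\in A$.
\end{proof}

\section{The main averaging inequality}\label{sec:average}

\begin{lemma}[Average cost]\label{lem:average}
If $G$ is Eulerian and has $n$ vertices, then
\[
 \sum_{v\in V}(d(v)+1)\,F_r(v,\{v\})\le tn.
\]
\end{lemma}

\begin{proof}
For $x\in V(T)$, put $W_x=\sum_{v}(d(v)+1)F_x(v,\{v\})$, and let $y$ be a
child of $x$. As $G$ is Eulerian, $|N_y(v)|=d(v)$ for every $v$, and the set
$Z_w=\{v:w\in N_y(v)\}$ has size $d(w)$ for every $w$. There are no loops,
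so we may take $A=N_y(v)$ in the definition of $f_y(v,\{v\})$. Doing so, and
then applying~\eqref{eq:forbid} with $S=\{w\}$ and $Z=Z_w$, gives
\[
 \sum_{v\in V}(d(v)+1)f_y(v,\{v\})
 \le n+\sum_{w\in V}\sum_{v\in Z_w}F_y(w,\{w,v\})
 \le n+W_y.
\]
Summing over the children of $x$, we find that
$W_x\le\sum_{y:\,p(y)=x}(n+W_y)$. By induction, $W_x$ is at most $n$ times
the number of edges below $x$. In particular, $W_r\le tn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sum_v(d(v)+1)=m+n>tn$. By Lemma~\ref{lem:average}, some vertex $v$
satisfies $F_r(v,\{v\})<1$, and Lemma~\ref{lem:greedy} embeds $T$.
\end{proof}

\section{Further consequences and questions}

\subsection{Undirected and antidirected trees}

The Erd\H{o}s--S\'os theorem is the case of Theorem~\ref{thm:main} in which
the reverse of every arc is also an arc. The same proof covers
\emph{antidirected} trees, in which each vertex is a source or a sink, with
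no balance condition on the host. This statement was conjectured by
Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{ABHLRT}, and
permutation proofs appear in~\cite{SSW,RS,Frederickson}.

\begin{proposition}
Every digraph with $n$ vertices and $m>(t-1)n$ arcs contains every
antidirected tree $T$ with $t\ge1$ edges.
\end{proposition}

\begin{proof}
Let $d_x(v)=|N^+(v)|$ if $x$ is a source of $T$, and $d_x(v)=|N^-(v)|$ if it
is a sink. When $y$ is a child of $x$, we have $|N_y(v)|=d_x(v)$ and
$|Z_w|=d_y(w)$. The proof of Lemma~\ref{lem:average} therefore applies to
$W_x=\sum_v(d_x(v)+1)F_x(v,\{v\})$ and gives $W_r\le tn$. Since
$\sum_v(d_r(v)+1)=m+n>tn$, Lemma~\ref{lem:greedy} applies at some vertex.
\end{proof}

\subsection{Finding the embedding}

The minimum in~\eqref{eq:f} can be found by sorting, since the best list of
a given size consists of the cheapest candidates. If the rooted tree $T$ has
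height $\ell$, then evaluating a cost takes $O(tn^{\ell})$ recursive calls,
and every denominator divides $(n!)^{\ell}$. Under the hypothesis of
Theorem~\ref{thm:main}, the proof thus finds a copy of $T$ deterministically
in time $n^{O(\ell)}$. This is polynomial for trees of bounded diameter,
however many edges they have. We do not know whether some other cost,
computable in polynomial time for all trees, can take the place of
Definition~\ref{def:cost}.

\end{document}
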